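\documentclass[11pt,leqno,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\renewcommand{\thecorollary}{1.\arabic{corollary}}
\newenvironment{pfcl}{\begin{proof}\renewcommand{\qedsymbol}{$\Diamond$}}{\end{proof}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\mathrm{im}\,}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\oC}{\mathbb{C}}
\newcommand{\oK}{\overline{K}}
\newcommand{\gen}[1]{\langle #1\rangle}
\begin{document}

\begin{center}
{\LARGE\bf Tensor subalgebras and invariants of arbitrary groups in arbitrary characteristic\par}
\end{center}
\begin{center}
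Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\small{\bf Abstract.}
Let $K$ be any field and let $T$ be the mixed tensor algebra of $V=K^n$.
We show that the algebras of invariants of the subgroup schemes of $\GL(V)$ are exactly the contraction-closed graded subalgebras $A$ of $T$ that contain the identity matrix and are cancellative: if $x\neq 0$ and $x\otimes y$ lie in $A$, then so does $y$.
For ordinary subgroups of $\GL(n,\oK)$ in characteristic $p$, cancellation is replaced by extraction of $p$-th roots.
No reductivity is assumed.
This extends results of Schrijver, of Derksen and Makam, and of O'Sullivan, all in characteristic $0$.
The first characterization holds throughout a symmetric tensor category if and only if all its objects are Schur-finite.
It gives a First Fundamental Theorem for every stabilizer: the invariants are the quotients of linear combinations of tensor networks.
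For $V=\oC^n$, the powers of a single denominator suffice.\par}

\section{Introduction}

Let $K$ be a field and $V=K^n$. The mixed tensor algebra of $V$ is
\begin{equation}
T:=\bigoplus_{k,l\geq 0}T_{k,l},\qquad T_{k,l}:=V^{\otimes k}\otimes V^{*\otimes l}.
\end{equation}
If a group $G$ acts linearly on $V$, then its algebra of invariants $T^G$ is graded, is closed under contractions, and contains the identity matrix $I\in T_{1,1}$.
Call a unital subalgebra of $T$ with these three properties {\em wheeled}.
The problem is to tell which wheeled subalgebras $A$ have the form $T^G$.

Schrijver [13] solved it for $K=\oC$ and subgroups $G$ of the unitary group: the condition is that $A$ be closed under conjugate transposition.
(He assumes nondegeneracy instead of $I\in A$, and shows that it implies $I\in A$.)
Derksen and Makam [6] solved it for reductive groups in characteristic $0$: the natural pairing on $A$ must be nondegenerate.
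O'Sullivan [12] proved that a rigid tensor category with a faithful tensor functor to superspaces of characteristic $0$ has a `fractional closure' that embeds fully in a super Tannakian category.
This covers nonreductive groups in characteristic $0$.

In this paper we solve the problem for all groups and all characteristics.
Call $A$ {\em cancellative} if, for homogeneous $x,y\in T$,
\begin{equation}\label{canc}
0\neq x\in A\ \text{ and }\ x\otimes y\in A\quad\text{imply}\quad y\in A.
\end{equation}
Theorem \ref{main} states that the algebras $T^G$, with $G$ a subgroup scheme of $\GL(V)$, are exactly the cancellative wheeled subalgebras.
Theorem \ref{groups} gives the answer for ordinary subgroups of $\GL(n,\oK)$, where $\oK$ is an algebraic closure of $K$.
In characteristic $p$ it involves a further operation, a $p$-th root.
We prove Theorem \ref{main} also for superspaces, and more generally for every Schur-finite object $V$ of a symmetric tensor category.
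Theorem \ref{sharp} shows that this is the exact range of categories in which it holds.

Condition \eqref{canc} is a concrete form of O'Sullivan's notion of being fractionally closed, and in characteristic $0$ the substance of Theorem \ref{main} is due to him.
The earlier proofs use averaging or complete reducibility, together with the First Fundamental Theorem (FFT) for the general linear group or supergroup.
In characteristic $p$ complete reducibility fails, and for supergroups the FFT fails as well [3].
Our proof uses none of these.
It combines the standard Tannakian presentation of a coordinate ring (cf.\ [5]) with a version of Cramer's rule (Claim \ref{cramer}).
A related splitting property of maps in tensor categories appears in Coulembier, Etingof, Ostrik, and Pauwels [4], who treat {\em full} subcategories of representation categories in any characteristic.
The point of Claim \ref{cramer} is that it uses nothing but the given map and permutations.

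In Section \ref{cors} we extend the theorem of Derksen and Makam to all characteristics, and we show that over $\oC$ one denominator suffices.
FFT's are derived in Section \ref{ffts}, and the resulting Galois connection in Section \ref{galois}.

\section{Preliminaries}

We work in a {\em symmetric tensor category} $\CC$ over $K$: an essentially small, abelian, $K$-linear, rigid symmetric monoidal category whose unit $\one$ satisfies $\End(\one)=K$.
For the case $V=K^n$, let $\CC$ consist of the finite-dimensional vector spaces, so that $\one=K$ and a map $\one\to X$ is a vector in $X$.
Infinite direct sums and algebras are taken in the ind-completion of $\CC$.
We use the following standard facts (see [4], Section 1).
Tensor products and duality are exact.
Each nonzero map $\one\to X$ is injective.
Moreover,
\begin{equation}\label{inj}
\Hom(X,X')\otimes_K\Hom(M,M')\to\Hom(X\otimes M,X'\otimes M')\ \text{ is injective.}
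\end{equation}
We call the identification $\Hom(X\otimes Y,Z)\cong\Hom(Y,X^*\otimes Z)$ {\em bending}.

Fix an object $V$, and set $T_{k,l}:=\Hom(\one,V^{\otimes k}\otimes V^{*\otimes l})$ and $T:=\bigoplus T_{k,l}$.
A {\em tensor} is an element of some $T_{k,l}$.
Products, contractions, $I$, and the terms wheeled and cancellative are defined as for $K^n$.
A wheeled subalgebra is closed under permuting the factors $V$ and the factors $V^*$, since contracting with $I$ moves any chosen factor to the last position.
For a set $S$ of tensors, $\gen S$ denotes the smallest wheeled subalgebra containing $S$.
It is spanned by the {\em networks} in $S$, that is, the repeated contractions of products of elements of $S\cup\{I\}$.

Let $A$ be wheeled. Define $\widehat A:=\bigoplus\widehat A_{k,l}$ by
\begin{equation}
\widehat A_{k,l}:=\{y\in T_{k,l}\mid x\otimes y\in A\text{ for some nonzero tensor }x\in A\}.
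\end{equation}
We call $x$ a {\em denominator} of $y$.
A product of nonzero tensors is nonzero, so finitely many tensors in $\widehat A$ have a common denominator.
Hence $\widehat A$ is wheeled.
It is also cancellative: if $x$ is a common denominator of $y\neq0$ and $y\otimes z$, then $x\otimes y$ is a denominator of $z$.

A {\em word} is a formal tensor product of copies of $V$ and $V^*$ in some order, the empty word being $\one$.
A {\em tensor space} is a finite direct sum of words.
A map between words is an {\em $A$-map} if bending turns it into a tensor in $A$.
A map between tensor spaces is an $A$-map if all its blocks are.
The $A$-maps are closed under linear combination, composition, tensor product, transposition, and bending.
They include the identities, symmetries, evaluations, and coevaluations.

For a commutative algebra $R$, the group $\GL(V)(R)$ consists of the $R$-linear automorphisms $U$ of $V\otimes R$.
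Such a $U$ acts on $V^*\otimes R$ by its inverse transpose, and hence on $X\otimes R$ for each tensor space $X$.
For a closed subgroup scheme $G$ of $\GL(V)$, the algebra $T^G$ consists of the elements of $T$ fixed by $G(R)$ for every $R$.
Similarly, a subobject $W\subseteq X$ is {\em $G$-stable} if $G(R)$ preserves $W\otimes R$ for every $R$.
For $S\subseteq T$, let $G_S$ be the closed subgroup scheme defined by the equations $Uz=z$ ($z\in S$).
Then $G_S=G_{\gen S}$, and $G_A$ commutes with all $A$-maps.

Finally, let $\Sg_m$ be the symmetric group.
An object $W$ is {\em Schur-finite} if for some $m$ the group algebra $K\Sg_m$ does not act faithfully on $W^{\otimes m}$.
This holds whenever $\dim\End(W^{\otimes m})$ grows at most exponentially in $m$.
So it holds for finite-dimensional spaces and superspaces, and for all objects of a tensor category of moderate growth.

\section{The characterization}

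\begin{theorem}\label{main}
Let $V$ be Schur-finite, for instance $V=K^n$.
A subset of $T$ equals $T^G$ for some closed subgroup scheme $G$ of $\GL(V)$ if and only if it is a cancellative wheeled subalgebra.
More precisely, each wheeled subalgebra $A$ satisfies
\begin{equation}\label{formula}
T^{G_A}=\widehat A.
\end{equation}
\end{theorem}

\begin{proof}
Each $T^G$ is wheeled.
If $U$ fixes $x\neq 0$ and $x\otimes y$, then $x\otimes(Uy-y)=0$, and so $Uy=y$.
Hence $T^G$ is cancellative, and $\widehat A\subseteq T^{G_A}$.
It remains to prove $T^{G_A}\subseteq\widehat A$.

The first claim is trivial for $V=K^n$.
Its proof uses Latyshev's counting argument [9].

\begin{claim}\label{finite}
Each subobject of a tensor space is Schur-finite.
\end{claim}

\begin{pfcl}
Let $0\neq\alpha\in K\Sg_d$ annihilate $V^{\otimes d}$.
After multiplying by a permutation, the identity occurs in $\alpha$.
Suppose that $\sigma\in\Sg_m$ has a decreasing subsequence of length $d$, and let $\Sg_d$ permute its positions.
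Then $\sigma\alpha$ annihilates $V^{\otimes m}$.
So $\sigma$ acts as a linear combination of lexicographically smaller permutations.
Hence the image of $K\Sg_m$ in $\End(V^{\otimes m})$ is spanned by the permutations without such a subsequence.
Each of these is a union of fewer than $d$ increasing subsequences, so there are at most $d^{2m}$ of them.
By transposition the same bound holds for $V^*$.

Now let $X$ be a direct sum of $r$ words of length at most $s$.
An element of $\Sg_m$ acts on $X^{\otimes m}$ by a matrix with $r^{2m}$ blocks.
Each nonzero block permutes the factors $V$ and the factors $V^*$, at most $sm$ in all.
So the image of $K\Sg_m$ in $\End(X^{\otimes m})$ has dimension at most $r^{2m}d^{2sm}$, which is less than $m!$ for large $m$.
Thus $X$ is Schur-finite, and hence so are its subobjects.
\end{pfcl}

\begin{claim}\label{cramer}
Let $\rho:N\to M$ be any map in $\CC$ with Schur-finite image.
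Then there exist $d\geq0$ and $\alpha\in K\Sg_{d+1}$ such that the map
\begin{equation}\label{pi}
\pi:M\to N^{*\otimes d}\otimes M^{\otimes(d+1)}\quad\text{obtained by bending }\ \alpha\circ(\rho^{\otimes d}\otimes\id_M)
\end{equation}
satisfies $\ker\pi=\im\rho$.
\end{claim}

\begin{pfcl}
Let $W:=\im\rho$.
Choose $d\geq 0$ minimal such that some nonzero $\alpha\in K\Sg_{d+1}$ annihilates $W^{\otimes(d+1)}$.
Then $\pi$ vanishes on $W$.

We can assume that the identity occurs in $\alpha$.
Write $\alpha=\alpha_0+\alpha_1$, where $\alpha_0\in K\Sg_d$ collects the permutations that fix $d+1$.
Then $\alpha_0\neq0$, so by minimality $\alpha_0$ does not annihilate $W^{\otimes d}$.
Hence bending $\alpha_0\circ\rho^{\otimes d}$ gives a nonzero map $x:\one\to N^{*\otimes d}\otimes M^{\otimes d}$.

Apply the quotient map $\theta:M\to M/W$ to the last factor in \eqref{pi}.
Each permutation in $\alpha_1$ puts an output of $\rho$ in that position, and so contributes $0$.
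Therefore $(\id\otimes\theta)\circ\pi=x\otimes\theta$.
As $x$ is injective, the right-hand side has kernel $W$.
So $\ker\pi\subseteq W$.
\end{pfcl}

(For vector spaces, $d$ is the rank of $\rho$, and $\pi(v)$ is the wedge product of $v$ with $d$ copies of $\rho$.)

Next we describe a generic element of $G_A$ by linear relations.
Let
\begin{equation}
B:=\bigoplus_{X}X^*\otimes X,
\end{equation}
where $X$ ranges over all words.
Concatenation of words makes $B$ an associative algebra.
For each $A$-map $f:X\to X'$ between words, put
\begin{equation}
\rho_f:=f^*\otimes\id_X-\id_{X'^*}\otimes f\ :\ X'^*\otimes X\to B.
\end{equation}
Let $J$ be the sum of the images of all $\rho_f$.
It is a two-sided ideal, since $f\otimes\id$ and $\id\otimes f$ are again $A$-maps.
The algebra $R:=B/J$ is commutative, since the symmetries $X\otimes X'\to X'\otimes X$ are $A$-maps.
Let $\epsilon:B\to\one$ be the evaluation on each summand.
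Then $\epsilon\rho_f=0$ for all $f$.

Bending the natural map $X^*\otimes X\to R$ gives a map $X\to X\otimes R$, and hence an $R$-linear endomorphism $U_X$ of $X\otimes R$.

\begin{claim}\label{generic}
$U:=U_V$ belongs to $G_A(R)$, and it acts on each word $X$ as $U_X$.
\end{claim}

\begin{pfcl}
By the definition of the product, $U_\one=\id$ and $U_{X\otimes X'}=U_X\otimes_RU_{X'}$.
The vanishing of $\rho_f$ in $R$ says that $fU_X=U_{X'}f$.
Taking for $f$ the evaluation and the coevaluation of $V$ shows that the transpose of $U_{V^*}$ is a two-sided inverse of $U_V$.
Taking for $f$ a tensor in $A$ shows that $U$ fixes it.
\end{pfcl}

\begin{claim}\label{stable}
Each $G_A$-stable subobject $W$ of a tensor space $Y$ is the image of an $A$-map, and also the kernel of an $A$-map.
\end{claim}

\begin{pfcl}
Consider objects presented as finite sums $\bigoplus_iX_i\otimes M_i$, where the left factors $X_i$ are tensor spaces and the right factors $M_i$ are arbitrary.
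The presentation is part of the data.
In tensor products and duals we keep the left factors on the left and the right factors on the right.
Call a map between such objects {\em mixed} if each of its blocks is a sum of maps $a\otimes c$, with $a$ an $A$-map between left factors and $c$ an arbitrary map between right factors.
Mixed maps are closed under linear combination, composition, tensor product, and bending, and they include the symmetries.
In the summand $X^*\otimes X$ of $B$ we take $X^*$ as the left factor.
Then each $\rho_f$ is mixed.

Write $Y=\bigoplus_jY_j$ with words $Y_j$.
Let $\eta:Y^*\otimes W\to B$ be the sum over $j$ of the natural maps $Y^*\otimes W\to Y_j^*\otimes Y_j$.
This map is mixed, and $\epsilon\eta$ is the evaluation $Y^*\otimes W\to\one$.
Let $W^\perp:=(Y/W)^*\subseteq Y^*$.
By Claim \ref{generic}, the map $W\to(Y/W)\otimes R$ induced by $U$ is zero.
After bending, this says that $\eta(W^\perp\otimes W)\subseteq J$.
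As $W^\perp\otimes W$ is an object of $\CC$, its image lies in the sum of the images of finitely many $\rho_f$.
Combine these into one mixed map $\rho:N\to B_0$, where $B_0$ is a finite partial sum of $B$ that also contains the image of $\eta$.

By Claims \ref{finite} and \ref{cramer} there is a map $\pi$ with $\ker\pi=\im\rho$, and \eqref{pi} shows that $\pi$ is mixed.
For each subobject $Q\subseteq Y^*$ we have
\begin{equation}\label{test}
\pi\eta(Q\otimes W)=0\iff Q\subseteq W^\perp.
\end{equation}
Here $\Leftarrow$ holds by the choice of $\rho$.
Conversely, if $\eta(Q\otimes W)\subseteq\im\rho$, then $\epsilon\eta(Q\otimes W)=0$, which means $Q\subseteq W^\perp$.

Write each block of the mixed map $\pi\eta$ as $\sum_ia_i\otimes c_i$, where the $a_i$ are $A$-maps defined on $Y^*$ and the $c_i$ are linearly independent maps defined on $W$.
By \eqref{inj}, the block vanishes on $Q\otimes W$ if and only if all its $a_i$ vanish on $Q$.
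Collect the $a_i$ of all blocks into one $A$-map $a$.
Then \eqref{test} gives $\ker a=W^\perp$, and so $W=\im a^*$.
Applying Claims \ref{finite} and \ref{cramer} to $a^*$ shows that $W$ is also the kernel of an $A$-map.
\end{pfcl}

Now let $y:\one\to Y$ be a tensor in $T^{G_A}$.
The image of $(\id,y):\one\to\one\oplus Y$ is $G_A$-stable.
By Claim \ref{stable} it is the image of an $A$-map $(\lambda,\mu):X\to\one\oplus Y$.
So $\lambda\neq0$ and $\mu=y\circ\lambda$.
Restrict to a word of $X$ on which $\lambda$ is nonzero.
Then bending turns $\lambda$ into a nonzero tensor $x\in A$, and $\mu$ into $x\otimes y$.
Hence $y\in\widehat A$.
\end{proof}

We turn to ordinary groups.
Let $V=K^n$.
Put $q:=1$ if $K$ has characteristic $0$, and $q:=p$ if it has characteristic $p>0$.
For a subgroup $G$ of $\GL(n,\oK)$, let $T^G$ consist of the elements of $T$ fixed by $G$.

Call a tensor $y$ in a word $Y$ an {\em $m$-th root over $A$} if there are a word $X$ and tensors $0\neq x\in X$ and $z\in X\otimes Y^{\otimes m}$, both in $A$, such that
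\begin{equation}\label{root}
\text{the image of $z$ in $X\otimes\Sym^m(Y)$ is $x\otimes y^m$.}
\end{equation}
The first roots are just the tensors in $\widehat A$.
Call $A$ {\em root-closed} if it contains all $q$-th roots over $A$.

\begin{theorem}\label{groups}
Let $V=K^n$.
A subset of $T$ equals $T^G$ for some subgroup $G$ of $\GL(n,\oK)$ if and only if it is a root-closed wheeled subalgebra.
Moreover, for each wheeled subalgebra $A$, a tensor is fixed by $G_A(\oK)$ if and only if it is a $q^r$-th root over $A$ for some $r\geq0$.
\end{theorem}

\begin{proof}
Throughout, $m$ is a power of $q$.
If \eqref{root} holds and $U\in\GL(n,\oK)$ fixes $x$ and $z$, then $(Uy-y)^m=(Uy)^m-y^m=0$, so $Uy=y$.
This shows that each $T^G$ is root-closed, and that $q^r$-th roots over $A$ are fixed by $G_A(\oK)$.

Now let $R$ be the coordinate ring of $G_A$, and let $U\in G_A(R)$ be its generic element.
For a tensor $y$ in a word $Y$ with basis $(b_i)$, write $Uy-y=\sum_if_ib_i$ with $f_i\in R$.
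Then
\begin{equation}\label{frob}
U(y^m)-y^m=\sum_if_i^mb_i^m.
\end{equation}

\begin{claim}\label{isroot}
If $f_i^m=0$ for all $i$, then $y$ is an $m$-th root over $A$.
\end{claim}

\begin{pfcl}
By \eqref{frob}, $G_A$ fixes $y^m$.
So the space of all $(t,v)\in K\oplus Y^{\otimes m}$ for which $v$ has image $ty^m$ in $\Sym^m(Y)$ is $G_A$-stable.
By Claim \ref{stable} it is the image of an $A$-map $(\lambda,\mu)$.
It contains $(1,y^{\otimes m})$, so $\lambda$ is nonzero on some word.
Restricting to that word and bending $\lambda$ and $\mu$ gives $x$ and $z$ as in \eqref{root}.
\end{pfcl}

Suppose that $G_A(\oK)$ fixes $y$.
By the Nullstellensatz the $f_i$ are nilpotent.
In characteristic $0$ they are zero, as $R$ is then reduced by Cartier's theorem.
So in each characteristic there is a least power $m$ of $q$ with $f_i^m=0$ for all $i$.
Claim \ref{isroot} now gives the second assertion.

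Assume finally that $A$ is root-closed. We must show that this $y$ lies in $A$.
A first root over $A$ is also a $q$-th root, as we see by taking the $q$-th tensor power of $x\otimes y$.
So we are done if $m=1$.
Suppose that $m>1$, and put $m':=m/p$.
By Claim \ref{stable}, the kernel of $Y^{\otimes m'}\to\Sym^{m'}(Y)$ is the kernel of an $A$-map.
This gives a $G_A$-equivariant embedding of $\Sym^{m'}(Y)$ in a tensor space.
Let $w$ be the image of $y^{m'}$.
By \eqref{frob}, the coordinates of $Uw-w$ are $K$-linear combinations of the $f_i^{m'}$, so their $p$-th powers vanish.
By Claim \ref{isroot}, each component of $w$ is a $p$-th root over $A$, and hence lies in $A$.
So $Uw=w$.
Then \eqref{frob} gives $f_i^{m'}=0$ for all $i$, contradicting the choice of $m$.
\end{proof}

The hypothesis of Theorem \ref{main} cannot be relaxed.

\begin{theorem}\label{sharp}
Let $W$ be an object of $\CC$ and let $V:=W\oplus W$.
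Then every cancellative wheeled subalgebra of $T$ has the form $T^G$ if and only if $W$ is Schur-finite.
\end{theorem}

\begin{proof}
If $W$ is Schur-finite, then so is $V$, by Claim \ref{finite} applied to $W$, and Theorem \ref{main} applies.

Suppose that $W$ is not Schur-finite.
Let $e_{ij}\in\End(V)=T_{1,1}$ be the four matrix units.
For each $k$, the tensors
\begin{equation}\label{basis}
\sigma\circ(e_{i_1j_1}\otimes\cdots\otimes e_{i_kj_k})\qquad(\sigma\in\Sg_k;\ i_t,j_t\in\{1,2\})
\end{equation}
are linearly independent.
Indeed, $V^{\otimes k}=W^{\otimes k}\otimes(K^2)^{\otimes k}$, the permutations are independent on the first factor, and for fixed $\sigma$ the maps \eqref{basis} are independent on the second.

The algebra $A:=\gen{e_{11},e_{21},e_{22}}$ is spanned by those tensors \eqref{basis} in which $e_{12}$ does not occur.
So $x\otimes e_{12}\notin A$ for each nonzero tensor $x\in A$; that is, $e_{12}\notin\widehat A$.
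But an automorphism of $V\otimes R$ that commutes with $e_{11}$, $e_{21}$, and $e_{22}$ has the form $u\oplus u$, and so commutes with $e_{12}$.
Hence the cancellative wheeled subalgebra $\widehat A$ is not of the form $T^G$.
\end{proof}

\section{Corollaries}\label{cors}

In the first three corollaries, $V=K^n$.
Each finite-dimensional module of a closed subgroup scheme of $\GL(V)$ is a subquotient of a tensor space ([10], Chapter 4).
So Claim \ref{stable} implies, for each wheeled $A$:
\begin{equation}\label{embed}
\text{each finite-dimensional $G_A$-module embeds in a tensor space.}
\end{equation}
Taking $A=\gen\emptyset$ shows that this holds in particular for $\GL(V)$.

In characteristic $0$, the following is the theorem of Derksen and Makam [6].

\begin{corollary}\label{reductive}
A wheeled subalgebra $A$ equals $T^G$ for some linearly reductive closed subgroup scheme $G$ if and only if all pairings $A_{k,l}\times A_{l,k}\to K$ given by full contraction are nondegenerate.
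\end{corollary}

\begin{proof}
If $G$ is linearly reductive, then $X^G$ and $(X^*)^G$ are dual to each other for each module $X$.
Conversely, let the pairings be nondegenerate.
For each nonzero tensor $x\in A$ there is an $x'\in A$ that pairs with it to $1$, and then $y$ is a contraction of $x'\otimes x\otimes y$.
So $A$ is cancellative, and $A=T^G$ for $G:=G_A$.

By \eqref{embed}, in each finite-dimensional $G$-module each nonzero invariant vector is detected by an invariant linear form.
Applied to dual modules, this says that each equivariant surjection $M\to K$ splits.
So $G$ is linearly reductive.
\end{proof}

\begin{corollary}\label{fingen}
For each closed subgroup scheme $G$ of $\GL(V)$ there is a finite set $S$ of tensors with $T^G=\widehat{\gen S}$.
\end{corollary}

\begin{proof}
Let $A:=T^G$.
The coordinate ring of $\GL(V)$ is noetherian, so $G_A=G_S$ for some finite set $S$ of tensors in $A$.
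By Theorem \ref{main}, $A=T^{G_A}=T^{G_S}=\widehat{\gen S}$.
\end{proof}

In characteristic $0$ the denominators can be chosen uniformly.

\begin{corollary}\label{one}
Let $K$ be algebraically closed of characteristic $0$, and let $A$ be wheeled.
Then there is one nonzero tensor $x\in A$ such that for all $k,l$:
\begin{equation}
(T^{G_A})_{k,l}=\{y\in T_{k,l}\mid x^{\otimes(k+l)}\otimes y\in A\}.
\end{equation}
\end{corollary}

\begin{proof}
Theorem \ref{main} gives $\supseteq$.
For $\subseteq$, put $G:=G_A$.
We can shrink $A$ to $\gen S$, where $S$ is finite and $G_S=G$.
Regard $S$ as one vector $s$ in a tensor space $X$.
Let $P$ be the coordinate ring of $\GL(V)$, let $U$ be the generic matrix, and let $Q\subseteq P$ be generated by the coordinates of $Us$.
So $Q$ is the coordinate ring of the closure of the orbit $O\cong\GL(V)/G$ of $s$.
We need two facts.

(a) {\em A tensor $y\in Y$ lies in $A$ if and only if the coordinates of $Uy$ lie in $Q$.}
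The `only if' part is clear.
Conversely, by complete reducibility the equivariant map $\overline O\to Y$ with $s\mapsto y$ extends to an equivariant polynomial map $X\to Y$.
Its homogeneous parts come from equivariant linear maps $X^{\otimes m}\to Y$.
These are $\gen\emptyset$-maps, by the classical FFT for $\GL(V)$.
Evaluating at $s$ gives $y\in A$.

(b) {\em If $M\subseteq P^G$ is a finite-dimensional module under left translation, then $M$ is spanned by the coordinates of $Uv$ for some $G$-invariant vector $v$ in a tensor space.}
Indeed, embed $M^*$ in a tensor space by \eqref{embed}, and let $v$ be evaluation at the identity.

Let $\widetilde Q$ be the normalization of $Q$.
Let $\mathfrak c\subseteq Q$ be the conductor, and let $\mathfrak b\subseteq Q$ be the ideal of $\overline O\setminus O$.
Both are nonzero and stable under left translation.
Only finitely many height-one primes of $\widetilde Q$ contain $\mathfrak b$.
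Extend their integer valuations to real valuations of the fraction field of $P$.
Choose an integer $c\geq0$ such that these are all at least $-c$ on the entries of $U$ and $U^{-1}$.

Let $y\in(T^G)_{k,l}$ with $k+l\geq1$, the case $k=l=0$ being trivial.
Each coordinate $h$ of $Uy$ is a regular function on $O$, and its chosen valuations are at least $-c(k+l)$.
So the elements of $\mathfrak b^{c(k+l)}h$ have no pole at any height-one prime of $\widetilde Q$, and hence lie in $\widetilde Q$.
Therefore $(\mathfrak c\mathfrak b^c)^{k+l}h\subseteq Q$.
By (b) and (a), there is a nonzero tensor $x\in A$, independent of $y$, such that the coordinates of $Ux$ lie in $\mathfrak c\mathfrak b^c$.
By (a) again, $x^{\otimes(k+l)}\otimes y\in A$.
\end{proof}

Linear growth of the exponent is necessary.
For $n=1$ and $A=\gen{e_1}=\bigoplus_{k\geq l}T_{k,l}$, the group $G_A$ is trivial, and each denominator of $e_1^{*\otimes l}$ has at least $l$ factors $V$.

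Nor can denominators be avoided by a better choice of the finite set $S$.
If $K=\oC$ and $T^G=\gen S$, then (a) and (b) give $P^G=Q$.
By the transfer principle [8], $\oC[V]^G\cong(P^G\otimes\oC[V])^{\GL(V)}$ is then finitely generated.
This is false for Nagata's group [11].
We do not know whether Corollary \ref{one} holds in characteristic $p$.

The last corollary needs only Claim \ref{cramer}.
Let $\DD$ be a full subcategory of $\CC$ that contains $\one$ and is closed under sums, summands, tensor products, and duals.
Then $\CC$ is an {\em abelian envelope} of $\DD$ if, for each tensor category $\EE$, restriction is an equivalence from the exact linear monoidal functors $\CC\to\EE$ to the faithful linear monoidal functors $\DD\to\EE$.
It was conjectured in [4] that each object of an abelian envelope is a quotient of an object of $\DD$.
This fails in general [7].

\begin{corollary}
The conjecture holds if the envelope $\CC$ is symmetric and all its objects are Schur-finite.
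\end{corollary}

\begin{proof}
Let $\EE$ be the full subcategory of objects that are both a quotient and a subobject of objects of $\DD$.
It is closed under sums, tensor products, and duals.
Let $h:M\to M'$ be a map in $\EE$.
Choose a surjection $X\to M$ and an injection $M'\to X'$ with $X,X'\in\DD$.
By Claim \ref{cramer} and transposition, the kernel of the composite $X\to X'$ is the image of a map in $\DD$.
This kernel maps onto $\ker h$, so $\ker h\in\EE$.
By duality, $\EE$ is also closed under cokernels.
So $\EE$ is a tensor category containing $\DD$.
By the universal property, the identity functor of $\CC$ factors through $\EE$ up to isomorphism.
\end{proof}

\section{Applications to FFT's}\label{ffts}

Whenever $G=G_S$, formula \eqref{formula} reads $T^G=\widehat{\gen S}$.
So equations for a group yield all its invariants, as quotients of linear combinations of networks.

\bigskip\noindent
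{\bf FFT for $\GL(V)$.}
Let $V$ be Schur-finite and take $S=\emptyset$.
An endomorphism $y$ of $V^{\otimes r}$ commutes with $\GL(V)$ if and only if there are $s\geq0$, $\alpha\in K\Sg_s$, and $\beta\in K\Sg_{s+r}$ such that
\begin{equation}
\alpha\neq0\ \text{ on }V^{\otimes s}\quad\text{and}\quad\beta=\alpha\otimes y\ \text{ on }V^{\otimes(s+r)}.
\end{equation}
For the supergroups $\GL(a|b)$ in odd characteristic one cannot always take $s=0$.
For instance, for $\GL(2|1)$, $p=3$, and $r=5$, the invariants have dimension $120$, while the permutations span a space of dimension $119$ [3].
Our statement gives all the missing invariants, for all $a,b,p,r$.
It applies equally to the general linear groups in the Verlinde categories.

\bigskip\noindent
{\bf FFT for $\mathrm{OSp}(V)$.}
Let $V$ be a superspace in characteristic other than $2$, with a nondegenerate even supersymmetric bilinear form.
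Let $S$ consist of the form and its inverse.
Then $G_S=\mathrm{OSp}(V)$, and the networks are the Brauer diagrams.
So the even invariant tensors are exactly the quotients of linear combinations of Brauer diagrams.

\bigskip\noindent
{\bf FFT for automorphism groups of algebras.}
Let $\mu\in T_{1,2}$ be the multiplication of any algebra on $V=K^n$, not necessarily associative.
The invariants of its automorphism group scheme form $\widehat{\gen\mu}$, whether or not this group is reductive.

\bigskip\noindent
{\bf FFT for $\{U\in\GL(n,\oK)\mid UU^{\sf T}=I\}$ in characteristic $2$.}
This group is the stabilizer of $f:=\sum_ie_i\otimes e_i$.
By Theorem \ref{groups}, its invariant tensors are the $2^r$-th roots over $\gen f$ ($r\geq 0$).
One of them is $y:=\sum_ie_i$, as $f$ has image $y^2$ in $\Sym^2(V)$.
But $y\notin\widehat{\gen f}$, since each network in $f$ has an even number of factors.
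So roots cannot be replaced by cancellation in Theorem \ref{groups}.

\section{A Galois connection}\label{galois}

Let $V=K^n$.
A closed subgroup scheme $G$ of $\GL(V)$ is {\em observable} if $\GL(V)/G$ is quasi-affine.
The description of observable groups as stabilizers of vectors, used below, goes back to Bia{\l}ynicki-Birula, Hochschild, and Mostow [1].

\begin{theorem}\label{conn}
The maps $G\mapsto T^G$ and $A\mapsto G_A$ are mutually inverse, inclusion-reversing bijections between the observable subgroup schemes of $\GL(V)$ and the cancellative wheeled subalgebras of $T$.
\end{theorem}

\begin{proof}
Each $G_A$ is the stabilizer of a finite set of tensors.
So $\GL(V)/G_A$ is an orbit in a tensor space ([10], Chapter 7), and hence is quasi-affine.

Conversely, let $G$ be observable.
Some finite-dimensional module $M$ of regular functions on $\GL(V)/G$ defines an equivariant immersion of $\GL(V)/G$ in $M^*$.
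So $G$ is the stabilizer of a vector in $M^*$.
By \eqref{embed}, $G=G_S$ for some set $S$ of tensors, and hence $G=G_{T^G}$.
Theorem \ref{main} completes the proof.
\end{proof}

Observability passes from $G$ to a closed subgroup scheme $H$ with $G/H$ finite, as $\GL(V)/H$ is then finite over $\GL(V)/G$.
Applying this to the reduced subgroup of $G_A$, we see from Theorem \ref{groups} that over a perfect field the root-closed algebras correspond to the smooth observable groups.

Finally, one may ask for subgroups of $\GL(n,K)$ itself when $K$ is not algebraically closed.
Then arithmetic enters.
For $K=\mathbb R$ and $n=1$, the algebra $\bigoplus_{3\mid k-l}T_{k,l}$ is root-closed, but it is not the algebra of invariants of a subgroup of $\GL(1,\mathbb R)$.

If $K$ is infinite and perfect, a root-closed wheeled subalgebra $A$ comes from a subgroup of $\GL(n,K)$ if and only if each connected component of $G_A$ has a $K$-point.
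The condition is sufficient, since $G_A(K)$ is then dense in the smooth group $G_A$ ([2], Corollary 18.3).
It is necessary, since the components with a $K$-point form an observable subgroup $H$ with $T^H=A$, so that $H=G_A$.
If $K$ is finite, then the finite group $\GL(n,K)$ is observable.
So in that case the algebras in question are the cancellative wheeled subalgebras containing $T^{\GL(n,K)}$.
We do not treat this last question for imperfect fields.

\section*{References}
{\small
\begin{itemize}
\item[{[1]}] A. Bia{\l}ynicki-Birula, G. Hochschild, G.D. Mostow, Extensions of representations of algebraic linear groups, {\em American Journal of Mathematics} 85 (1963) 131--144.
\item[{[2]}] A. Borel, {\em Linear Algebraic Groups}, second edition, Springer, New York, 1991.
\item[{[3]}] K. Coulembier, P. Etingof, A. Kleshchev, V. Ostrik, Super invariant theory in positive characteristic, arXiv:2211.11933.
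\item[{[4]}] K. Coulembier, P. Etingof, V. Ostrik, B. Pauwels, Monoidal abelian envelopes with a quotient property, arXiv:2103.00094.
\item[{[5]}] P. Deligne, Cat\'egories tannakiennes, in: {\em The Grothendieck Festschrift}, Vol.\ II, Birkh\"auser, Boston, 1990, pp.\ 111--195.
\item[{[6]}] H. Derksen, V. Makam, Invariant theory and wheeled PROPs, arXiv:1909.00443.
\item[{[7]}] J. Flake, J. Gruber, T. Heidersdorf, An abelian envelope without the quotient property, arXiv:2609.17467.
\item[{[8]}] F.D. Grosshans, {\em Algebraic Homogeneous Spaces and Invariant Theory}, Lecture Notes in Mathematics 1673, Springer, Berlin, 1997.
\item[{[9]}] V.N. Latyshev, On Regev's theorem on identities in a tensor product of PI-algebras, {\em Uspekhi Matematicheskikh Nauk} 27:4 (1972) 213--214.
\item[{[10]}] J.S. Milne, {\em Algebraic Groups}, Cambridge University Press, Cambridge, 2017.
\item[{[11]}] M. Nagata, On the 14-th problem of Hilbert, {\em American Journal of Mathematics} 81 (1959) 766--772.
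\item[{[12]}] P. O'Sullivan, Super Tannakian hulls, arXiv:2012.15703.
\item[{[13]}] A. Schrijver, Tensor subalgebras and First Fundamental Theorems in invariant theory, {\em Journal of Algebra} 319 (2008) 1305--1319; arXiv:math/0604240.
\end{itemize}}

\end{document}
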